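\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\epsilon}
\newcommand{\nbits}{\{\pm 1\}}
\newcommand{\egh}{\mathsf{EGH}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Anti-concentration from a two-point inequality]{Anti-concentration of inner products \\ from a two-point inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be independent and uniform in sets $A,B\subseteq\nbits^n$ with $|A|\cdot|B|\geq 2^{(1+\delta)n}$. Rao and Yehudayoff proved that $\ip{X}{Y}$ takes each value with probability $O(1/\sqrt n)$, and that the probabilities of $k$ and $k+4$ differ by $O(1/n)$. We give a short proof of both results, for every $\delta>0$ and with the same bound on the number of exceptional directions. It consists of an elementary inequality for two complex numbers, an induction on $n$, and Fourier inversion. The same inequality applies to directions in a general two-cube, where we remove a factor of $\sqrt{\ln n}$ from their bounds.
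\end{abstract}

\maketitle

\section{Introduction}

An integer-valued random variable is anti-concentrated if each of its values has small probability. Estimates of this kind go back to the work of Littlewood and Offord on random polynomials~\cite{LO}. In the basic example, $Y$ is uniform in $\nbits^n$ and $x$ is a fixed vector whose coordinates are all non-zero. Erd\H{o}s~\cite{Erdos} showed that every value of $\ip{x}{Y}$ then has probability $O(1/\sqrt n)$. S\'ark\"ozy and Szemer\'edi~\cite{SS} and Hal\'asz~\cite{Halasz} obtained smaller bounds when the coordinates of $x$ satisfy few additive relations.

In communication complexity one only knows that $Y$ is uniform in a large set $B\subseteq\nbits^n$. A particular direction $x$ may now fail completely, since $B$ may lie in a hyperplane. Chakrabarti and Regev~\cite{CR} showed that a random direction does better. For some constant $c>0$, if $X$ and $Y$ are independent and uniform in sets of size at least $2^{(1-c)n}$, then $|\ip{X}{Y}|>c\sqrt n$ with probability at least $c$. Vidick~\cite{Vidick} and Sherstov~\cite{Sherstov} simplified their argument.

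Rao and Yehudayoff~\cite{RY} proved a point-wise bound, and proved it for much smaller sets. Throughout the paper, $B\subseteq\nbits^n$ is an arbitrary non-empty set and $Y$ is uniform in $B$. When a set $A$ of directions is given, $X$ is uniform in $A$ and independent of $Y$.

\begin{theorem}[{\cite[Theorem 2]{RY}}]\label{thm:anti}
For every $\delta>0$ there is $C>0$ such that, for all $n$ and $B$, all but $2^{(1+\delta)n}/|B|$ directions $x\in\nbits^n$ satisfy
\[
\max_{k\in\Z}\ \Pr_Y[\ip{x}{Y}=k]\leq \frac{C}{\sqrt n}.
\]
The same bound holds for $\ip{X}{Y}$ if $A\subseteq\nbits^n$ and $|A|\cdot|B|\geq 2^{(1+\delta)n}$.
\end{theorem}

Their strongest result on the cube says that the distribution is also smooth.

\begin{theorem}[{\cite[Theorem 3]{RY}}]\label{thm:smooth}
For every $\delta>0$ there is $C>0$ such that, for all $n$ and $B$, all but $2^{(1+\delta)n}/|B|$ directions $x\in\nbits^n$ satisfy
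\[
\max_{k\in\Z}\ \Big|\Pr_Y[\ip{x}{Y}=k]-\Pr_Y[\ip{x}{Y}=k+4]\Big|\leq \frac{C}{n}.
\]
The same bound holds for $\ip{X}{Y}$ if $A\subseteq\nbits^n$ and $|A|\cdot|B|\geq 2^{(1+\delta)n}$.
\end{theorem}

For $|B|=2^{\beta n}$ the number of exceptions is $2^{(1-\beta+\delta)n}$, as in~\cite{RY}. The statements there let $C$ depend on $\beta$, and have an exponentially small extra term for $\ip{X}{Y}$. We need neither. Examples in~\cite{RY} show that the two rates and the step size $4$ cannot be improved, and that $C$ must depend on $\delta$.

Our purpose is to give a short proof of these two theorems. The whole proof is in Sections~\ref{sec:harmonic}--\ref{sec:smooth}. The only inequalities it quotes are those of Jensen and Minkowski and the inequality of the arithmetic and geometric means.

The proof applies to more general directions as well. Following~\cite{RY}, a \emph{two-cube} is a set
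\[
Q=\{u_1,v_1\}\times\dots\times\{u_n,v_n\}\subset\Z^n
\]
whose \emph{differences} $d_j=u_j-v_j$ are non-zero. A set of $n$ integers is a \emph{weak Sidon set} if the equation $\pm s_1\pm s_2=\pm s_3\pm s_4$ has at most $100n^2$ solutions, where a solution is a choice of four signs and four elements.

\begin{theorem}\label{thm:twocube}
For every $\delta>0$ there is $C>0$ such that, for all $n$ and $B$ and every two-cube $Q\subset\Z^n$, all but $2^{(1+\delta)n}/|B|$ directions $x\in Q$ satisfy
\[
\max_{k\in\Z}\ \Pr_Y[\ip{x}{Y}=k]\leq
\begin{cases}
Cn^{-1/2} & \text{always,}\\
Cn^{-3/2} & \text{if $d_1,\dots,d_n$ are distinct,}\\
Cn^{-5/2} & \text{if $\{d_1,\dots,d_n\}$ is a weak Sidon set of size $n$.}
\end{cases}
\]
\end{theorem}

Rao and Yehudayoff proved these three bounds with an extra factor of $\sqrt{\ln n}$ \cite[Theorem 4]{RY}, and suggested that the factor is unnecessary. It also disappears from their result on subspaces \cite[Theorem 1]{RY}.

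\begin{corollary}\label{cor:subspace}
Suppose that $B$ corresponds to a subspace of $\F_2^n$ of dimension at least $0.51n$. Then every $x\in\Z^n$ with non-zero coordinates satisfies $\max_k\Pr_Y[\ip{x}{Y}=k]\leq O(1/\sqrt n)$.
\end{corollary}

Theorem~\ref{thm:twocube} and Corollary~\ref{cor:subspace} are proved in Section~\ref{sec:twocube}.

\subsection*{An application to Communication Complexity}
In the gap-hamming problem, Alice holds $x\in\nbits^n$, Bob holds $y\in\nbits^n$, and they must find the sign of $\ip{x}{y}$ given that $|\ip{x}{y}|\geq\sqrt n$. The linear lower bound for this problem was proved in~\cite{CR}, and again in~\cite{Vidick,Sherstov,HLPS,SY}. The exact problem $\egh_{n,k}$ has the stronger promise $\ip{x}{y}\in\{\pm k\}$. Let $U_{n,k}$ be the uniform distribution on the pairs that satisfy this promise.

\begin{theorem}[{\cite[Theorems 5 and 6]{RY}}]\label{thm:egh}
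For every $\beta>0$ there are $\alpha,n_0>0$ with the following property. If $n>n_0$ and $k<\alpha\sqrt n$ are positive even integers, then solving $\egh_{n,k}$ with probability $2/3$ over $U_{n,k}$ requires $(1-\beta)n$ bits of communication. Consequently, for infinitely many $n$, solving $\egh_{n,\sqrt n}$ with probability $2/3$ over $U_{n,\sqrt n}$ requires $\Omega(n)$ bits.
\end{theorem}

For completeness, Section~\ref{sec:egh} recalls how this follows from Theorem~\ref{thm:smooth}. That deduction is due to Rao and Yehudayoff.

\subsection*{Techniques}
As in~\cite{RY}, the task is to show that the characteristic function of $\ip{x}{Y}$ at an angle $\eta$ is at most $\exp(-\Omega(n\sin^2 2\eta))$ for typical $x$. The proof in~\cite{RY}, which is the only earlier one we know, fixes $x$ and follows a sequence of conditional phases as $Y$ is revealed. It then counts the bad directions using two encoding arguments and a double count, and finally combines the bad sets of different angles. Two-cubes are handled there by a second, longer argument.

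We replace these steps by a single moment estimate. We sum the $q$-th power of the characteristic function over \emph{all} directions, with $q$ a large multiple of $1/\sin^2 2\eta$, and show that the sum is at most $2^{(1+\eps)n}/|B|$. This statement reduces to one coordinate by Minkowski's inequality, and in one coordinate there are just two cases to check.

The reduction to one coordinate is the classical method of Bonami~\cite{Bonami} and Beckner~\cite{Beckner}. See~\cite{CKS} for a recent use of it for exponential sums over subsets of the cube. The closest relative of our Lemma~\ref{lem:one} is Beckner's complex two-point inequality. For the cube and small $\eta$, it gives inequality~\eqref{eq:twopoint} below with $q=1/\sin^2\eta$ and $K=4\cos^q\eta\approx 2.43$. To reach the threshold $|A|\cdot|B|\approx2^n$ we need $K$ arbitrarily close to $2$. On the other hand, we can afford to increase $q$ by a constant factor, and this makes the proof easy. The observation that one of the two values of $x_j$ must cause cancellation comes from~\cite[Claim 11]{RY}. The outline of Section~\ref{sec:twocube} follows Hal\'asz~\cite{Halasz}.

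\section{Harmonic Analysis}\label{sec:harmonic}

For $x\in\Z^n$ and $\eta\in\R$, let
\[
f_x(\eta)=\E_Y\big[e^{i\eta\ip{x}{Y}}\big].
\]
If $\eta$ is uniform in $[0,2\pi]$, then $\Pr_Y[\ip{x}{Y}=k]=\E_\eta[e^{-i\eta k}f_x(\eta)]$. Since $|1-e^{-4i\eta}|=2|\sin2\eta|$, every integer $k$ satisfies
\begin{align}
\Pr_Y[\ip{x}{Y}=k]&\leq\E_\eta|f_x(\eta)|,\label{eq:star1}\\
\Big|\Pr_Y[\ip{x}{Y}=k]-\Pr_Y[\ip{x}{Y}=k+4]\Big|&\leq\E_\eta\big[2|\sin2\eta|\cdot|f_x(\eta)|\big].\label{eq:star2}
\end{align}

Given $B$ and $\delta$, call a set $A$ of directions \emph{large} if $|A|\cdot|B|\geq2^{(1+\delta)n}$. It suffices to bound the right sides of \eqref{eq:star1} and \eqref{eq:star2} on average over every large set. Indeed, if a function of $x$ has average at most $M$ on every large set, then the set on which it exceeds $M$ is not large, and so has fewer than $2^{(1+\delta)n}/|B|$ elements. The bounds for $\ip{X}{Y}$ follow by averaging \eqref{eq:star1} and \eqref{eq:star2} over $x\in A$.

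\section{The main technical Theorem}\label{sec:tech}

Let $Q\subset\Z^n$ be a two-cube. For Theorems~\ref{thm:anti} and~\ref{thm:smooth}, the reader may take $u_j=1$, $v_j=-1$ and $d_j=2$ throughout.

\begin{theorem}\label{thm:tech}
For every $\delta>0$ there is $c>0$, depending only on $\delta$, with the following property. Let $\eta\in\R$ and $\sigma\in[0,1]$, and suppose that $|\sin(\eta d_j)|\geq\sigma$ for all but at most $\delta n/3$ indices $j$. Then for every large set $A\subseteq Q$,
\[
\E_X|f_X(\eta)|\leq e^{-cn\sigma^2}.
\]
\end{theorem}

\subsection{A Single Coordinate}

\begin{lemma}\label{lem:one}
For every $\eps>0$ there is $L\geq2$ with the following property. Let $q\geq2$ and $p=q/(q-1)$. For all real $\eta$, distinct integers $u,v$, and complex $a,b$,
\begin{equation}\label{eq:twopoint}
\sum_{z\in\{u,v\}}\big|e^{i\eta z}a+e^{-i\eta z}b\big|^q\leq K\cdot\big(|a|^p+|b|^p\big)^{q-1},
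\end{equation}
where $K=2^{1+\eps}$ if $q\sin^2(\eta(u-v))\geq L$, and $K=4$ otherwise.
\end{lemma}

\begin{proof}
Let $H:[0,1]\to[0,1]$ be the binary entropy function. It is continuous and vanishes at $0$ and $1$, so there is $\kappa>0$ such that $H(s)>\eps$ implies $s(1-s)\geq\kappa$. Choose $L\geq2$ with $e^{-\kappa L/2}\leq2^\eps-1$.

Both sides of \eqref{eq:twopoint} are homogeneous of degree $q$ in $(a,b)$, so assume that $|a|=s$ and $|b|=1-s$. Each of the two terms on the left is then at most $1$. By the weighted inequality of the arithmetic and geometric means,
\[
\big(|a|^p+|b|^p\big)^{q-1}=\Big(s\cdot s^{\frac1{q-1}}+(1-s)\cdot(1-s)^{\frac1{q-1}}\Big)^{q-1}\geq s^s(1-s)^{1-s}=2^{-H(s)}.
\]
If $K=4$ or $H(s)\leq\eps$, the right side of \eqref{eq:twopoint} is therefore at least $2$, and we are done.

Otherwise $q\sin^2(\eta(u-v))\geq L$ and $s(1-s)\geq\kappa$, and the right side is at least $2^\eps$. Writing $2\varphi=\arg a-\arg b$, we have
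\[
\big|e^{i\eta z}a+e^{-i\eta z}b\big|^2=1-4s(1-s)\sin^2(\varphi+\eta z).
\]
Since $|\sin(\eta(u-v))|\leq|\sin(\varphi+\eta u)|+|\sin(\varphi+\eta v)|$, some $z\in\{u,v\}$ has $4\sin^2(\varphi+\eta z)\geq L/q$. Its term is at most $(1-\kappa L/q)^{q/2}\leq e^{-\kappa L/2}\leq2^\eps-1$. So the left side is at most $2^\eps$.
\end{proof}

\subsection{All Directions}
Fix $\eps,\eta$ and $q\geq2$. Let $K_j$ be the constant $K$ that Lemma~\ref{lem:one} gives for the pair $u_j,v_j$, and write $S_B(x)=\sum_{y\in B}e^{i\eta\ip{x}{y}}$.

\begin{lemma}\label{lem:all}
For every $B\subseteq\nbits^n$, possibly empty,
\[
\sum_{x\in Q}|S_B(x)|^q\leq K_1\cdots K_n\,|B|^{q-1}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ both sides equal $|B|\in\{0,1\}$. For $n\geq1$, write $Q=Q'\times\{u_n,v_n\}$ and $B_\pm=\{y':(y',\pm1)\in B\}$, so that
\[
S_B(x',z)=e^{i\eta z}S_{B_+}(x')+e^{-i\eta z}S_{B_-}(x').
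\]
Let $\|\cdot\|$ be the $\ell^{q-1}$ norm on functions on $Q'$, with counting measure. Since $p(q-1)=q$, the induction hypothesis says that
\[
\big\||S_{B_\pm}|^p\big\|\leq(K_1\cdots K_{n-1})^{\frac1{q-1}}\,|B_\pm|.
\]
Apply Lemma~\ref{lem:one} for each $x'\in Q'$, and then Minkowski's inequality:
\[
\sum_{x\in Q}|S_B(x)|^q\leq K_n\big\||S_{B_+}|^p+|S_{B_-}|^p\big\|^{q-1}\leq K_1\cdots K_n\big(|B_+|+|B_-|\big)^{q-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Assume that $\sigma>0$, since $|f_x|\leq1$. Set $\eps=\delta/3$, take $L$ from Lemma~\ref{lem:one}, and set $q=L/\sigma^2\geq2$. At most $\eps n$ of the $K_j$ equal $4$ and the rest equal $2^{1+\eps}$, so $K_1\cdots K_n\leq2^{(1+2\eps)n}$. By Jensen's inequality and Lemma~\ref{lem:all},
\[
\Big(\E_X|f_X(\eta)|\Big)^q\leq\frac1{|A|}\sum_{x\in Q}\frac{|S_B(x)|^q}{|B|^q}\leq\frac{2^{(1+2\eps)n}}{|A|\cdot|B|}\leq2^{-\eps n}.
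\]
Taking $q$-th roots gives the theorem with $c=(\eps\ln2)/L$.
\end{proof}

\section{Smoothness}\label{sec:smooth}

\begin{proof}[Proof of Theorems~\ref{thm:anti} and~\ref{thm:smooth}]
Let $A\subseteq\nbits^n$ be large. All the differences equal $2$, so Theorem~\ref{thm:tech} applies to every $\eta$ with $\sigma=|\sin2\eta|$. For uniform $\eta$, this $\sigma$ is distributed as $\sin(\pi t/2)$ with $t$ uniform in $[0,1]$. Using $t\leq\sin(\pi t/2)\leq\pi t/2$, we get
\begin{align*}
\E_X\E_\eta|f_X(\eta)|&\leq\int_0^\infty e^{-cnt^2}\,\mathrm{d}t=\frac{\sqrt\pi}{2\sqrt{cn}},\\
\E_X\E_\eta\big[2|\sin2\eta|\cdot|f_X(\eta)|\big]&\leq\int_0^\infty\pi t\,e^{-cnt^2}\,\mathrm{d}t=\frac{\pi}{2cn}.
\end{align*}
By Section~\ref{sec:harmonic}, the first line proves Theorem~\ref{thm:anti} and the second proves Theorem~\ref{thm:smooth}.
\end{proof}

\section{Anti-concentration in General Two-Cubes}\label{sec:twocube}

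For an integer $\ell\geq1$, let $r_\ell$ be the number of choices of $2\ell$ signs and indices $j_1,\dots,j_{2\ell}\in[n]$ for which $\pm d_{j_1}\pm\dots\pm d_{j_{2\ell}}=0$. The next bound has the same form as the bound of Hal\'asz~\cite{Halasz} for $B=\nbits^n$.

\begin{theorem}\label{thm:halasz}
For every $\delta>0$ there is $C>0$ such that, for all $n,B,Q$ and $\ell\geq1$, all but $2^{(1+\delta)n}/|B|$ directions $x\in Q$ satisfy
\[
\E_\eta|f_x(\eta)|\leq\frac{C^\ell r_\ell}{n^{2\ell+1/2}}+e^{-n/C}.
\]
\end{theorem}

Together with \eqref{eq:star1}, this gives the three cases of Theorem~\ref{thm:twocube}. We always have $r_1\leq4n^2$. If the differences are distinct then $r_1\leq4n$. If they form a weak Sidon set of size $n$ then $r_2\leq100n^2$.

Corollary~\ref{cor:subspace} now follows as in~\cite{RY}. Take $Q=\prod_j\{x_j,-x_j\}$ and $\delta=0.01$. There are at most $2^{n/2}<|B|$ exceptional directions, so for some $b\in B$ the direction $x'=(b_1x_1,\dots,b_nx_n)$ is not exceptional. Since $B$ is a group under coordinate-wise multiplication, $\ip{x'}{Y}$ and $\ip{x}{Y}$ have the same distribution.

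To deduce Theorem~\ref{thm:halasz} from Theorem~\ref{thm:tech}, we only need to know how often many of the sines are small. This question does not involve $A$ or $B$.

\subsection{A Few Bad Angles}
Let $N_t(\eta)$ be the number of $j\in[n]$ with $|\sin(\eta d_j)|\leq t$.

\begin{lemma}\label{lem:angles}
For every $0<\eps<1$ there are $\tau,C_0>0$ such that, for all $n$, $Q$, $\ell\geq1$ and $0\leq t\leq\tau$,
\[
\Pr_\eta[N_t(\eta)>\eps n]\leq\frac{C_0^\ell r_\ell}{n^{2\ell}}\cdot t.
\]
\end{lemma}

\begin{proof}
We first treat a constant threshold, using the Fej\'er kernel. Fix an integer $D>1+4/\eps$, and let
\[
g(z)=\frac1D\Big|\sum_{h=0}^{D-1}e^{2ihz}\Big|^2-1=\sum_{h=1}^{D-1}\Big(1-\frac hD\Big)\big(e^{2ihz}+e^{-2ihz}\big).
\]
This function has period $\pi$, is at least $-1$, and has $g(0)=D-1$. Choose $0<\tau<1/2$ so that $g(z)\geq4/\eps$ whenever $|\sin z|\leq2\tau$. Let $W$ be the set of angles with $N_{2\tau}(\eta)\geq\eps n/2$. On $W$ we have $\sum_jg(\eta d_j)\geq2n-n=n$.

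For each $h\geq1$, expanding the power shows that the real function $\sum_j(e^{2ih\eta d_j}+e^{-2ih\eta d_j})$ has $2\ell$-th moment $r_\ell$. By Minkowski's inequality, $\sum_jg(\eta d_j)$ has $2\ell$-th moment at most $D^{2\ell}r_\ell$. By Markov's inequality,
\begin{equation}\label{eq:W}
\Pr_\eta[\eta\in W]\leq D^{2\ell}r_\ell/n^{2\ell}.
\end{equation}

We gain the factor $t$ by a random shift. Order the indices so that $|d_1|\leq\dots\leq|d_n|$. Call $m$ a \emph{pivot} for $\eta$ if $|\sin(\eta d_j)|\leq t$ holds for $j=m$, and holds for at least $\eps n/2$ indices $j\leq m$. If $N_t(\eta)>\eps n$, then the upper half of the indices counted by $N_t(\eta)$ are pivots, so there are at least $\eps n/2$ pivots.

Fix $m$. Let $s$ be uniform in $[0,\tau]$ and independent of $\eta$, and put $\eta'=\eta+s/d_m$ modulo $2\pi$. Then $\eta'$ is uniform and independent of $s$. For $j\leq m$, the shift changes $\sin(\eta d_j)$ by at most $\tau$. So if $m$ is a pivot for $\eta$, then
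\[
\eta'\in W\qquad\text{and}\qquad|\sin(\eta'd_m-s)|\leq t.
\]
For each fixed $\eta'$, the second event has probability at most $2\arcsin(t)/\tau\leq\pi t/\tau$. Hence $m$ is a pivot with probability at most $(\pi t/\tau)\Pr[\eta\in W]$. Markov's inequality for the number of pivots gives
\[
\Pr_\eta[N_t(\eta)>\eps n]\leq\frac{2\pi t}{\eps\tau}\Pr_\eta[\eta\in W].
\]
By \eqref{eq:W}, the lemma holds with $C_0=2\pi D^2/(\eps\tau)$.
\end{proof}

\subsection{Putting It Together}

\begin{proof}[Proof of Theorem~\ref{thm:halasz}]
We may assume that $\delta\leq1$. Set $\eps=\delta/3$, and let $\sigma(\eta)$ be the $(\lfloor\eps n\rfloor+1)$-th smallest of the $n$ numbers $|\sin(\eta d_j)|$. Theorem~\ref{thm:tech} applies with $\sigma=\sigma(\eta)$. Moreover, $\sigma(\eta)\leq t$ exactly when $N_t(\eta)>\eps n$. So for every large $A\subseteq Q$,
\begin{align*}
\E_X\E_\eta|f_X(\eta)|\leq\E_\eta e^{-cn\sigma(\eta)^2}
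&=\int_0^\infty2cnt\,e^{-cnt^2}\Pr_\eta[\sigma(\eta)\leq t]\,\mathrm{d}t\\
&\leq\frac{C_0^\ell r_\ell}{n^{2\ell}}\int_0^\tau2cnt^2e^{-cnt^2}\,\mathrm{d}t+e^{-cn\tau^2},
\end{align*}
where we used Lemma~\ref{lem:angles} for $t\leq\tau$ and the bound $1$ for $t>\tau$. The last integral is at most $\sqrt\pi/(2\sqrt{cn})$. The averaging argument of Section~\ref{sec:harmonic} completes the proof.
\end{proof}

\section{The lower bound for $\egh$}\label{sec:egh}

\begin{proof}[Proof of Theorem~\ref{thm:egh}]
Suppose that a protocol succeeds with fewer than $(1-\beta)n$ bits. After fixing its randomness, it partitions the inputs into at most $2^{(1-\beta)n}$ rectangles, and its output is constant on each of them. Let $(x,y)$ be uniform in $\nbits^n\times\nbits^n$, and for each rectangle $R$ put
\[
\Delta(R)=\big|\Pr[(x,y)\in R,\ \ip{x}{y}=k]-\Pr[(x,y)\in R,\ \ip{x}{y}=-k]\big|.
\]
Success probability $2/3$ implies that $\sum_R\Delta(R)\geq\frac13\Pr[|\ip{x}{y}|=k]$. For $\alpha\leq1$ this is at least $c_0/\sqrt n$ with an absolute constant $c_0>0$, because $n$ and $k$ are even.

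If $|R|\geq2^{(1+\beta/2)n}$, apply Theorem~\ref{thm:smooth} with $\delta=\beta/2$ to each of the $k/2$ steps from $-k$ to $k$. This gives $\Delta(R)\leq\frac{Ck}{2n}\Pr[(x,y)\in R]$. Every other rectangle has $\Delta(R)\leq2^{-(1-\beta/2)n}$. Summing over the rectangles,
\[
\frac{c_0}{\sqrt n}\leq\frac{C\alpha}{2\sqrt n}+2^{-\beta n/2}.
\]
This is false for $\alpha=\min\{1,c_0/C\}$ and large $n$.

For the second statement, take $\beta=1/2$ and fix an integer $t>\alpha^{-2}$. For large even $k$, set $m=tk^2$ and $n=tm$, so that $k<\alpha\sqrt m$ and $\sqrt n=tk$. Given inputs from $U_{m,k}$, the players repeat each coordinate $t$ times, and then apply the same publicly chosen uniformly random signed permutation to both vectors. The new pair has distribution $U_{n,\sqrt n}$, and its inner product has the same sign as before. So $\egh_{n,\sqrt n}$ requires at least $m/2=n/(2t)$ bits.
\end{proof}

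\end{document}
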